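\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}\newcommand{\G}{\mathcal G}
\newcommand{\EE}{\mathcal E}\newcommand{\K}{\mathcal K}
\newcommand{\XX}{\mathcal X}\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\al}{\alpha}\newcommand{\ga}{\gamma}\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}\newcommand{\ka}{\kappa}
\renewcommand{\d}{\partial}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\meas}{meas}\DeclareMathOperator{\dist}{dist}
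\DeclareMathOperator{\diag}{diag}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Hopf Bifurcation for Semilinear Hyperbolic Systems without Dissipativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the bifurcation of time-periodic solutions to systems
$$
\d_tu_j+a_j(x,\la)\d_xu_j+b_j(x,\la,u)=0,\quad x\in(0,1),\ j=1,\dots,n,
$$
with analytic nonlinearities and general two-point boundary conditions. The Hopf theorem of Kmit and Recke for such systems rests on a dissipativity condition, which makes the linearization a Fredholm operator. We prove a Hopf theorem with no dissipativity condition and no Hamiltonian or reversible structure, for any number of characteristic speeds. Under Hopf's spectral assumptions, a twist condition of arbitrary finite order and a Diophantine condition, smooth periodic solutions exist for a set of amplitudes of density one at zero. An example shows that this set need not contain an interval.

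At high frequencies the linearization is close to a non-selfadjoint quasi-periodic matrix with $n$ frequencies, while the only free parameter is the amplitude. We invert it by a multiscale argument along line segments whose directions fill a cone.
\end{abstract}

\section{Introduction}

\subsection{Problem and Main Results}

We look for small solutions $u:[0,1]\times\R\to\R^n$ to the system
\begin{equation}\label{pde}
\om\d_tu_j+a_j(x,\la)\d_xu_j+b_j(x,\la,u)=0,\quad x\in(0,1),\ j=1,\dots,n,
\end{equation}
which satisfy $n$ boundary conditions
\begin{equation}\label{bc}
g(\la,u(0,t),u(1,t))=0
\end{equation}
and the periodicity condition
\begin{equation}\label{per}
u(x,t+2\pi)=u(x,t).
\end{equation}
The frequency $\om>0$ and the bifurcation parameter $\la$ are to be determined together with $u$. The main instance of \eqref{bc} is given by the reflection conditions
\begin{equation}\label{refl}
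u_j(0,t)=\sum_{k>m}r_{jk}u_k(0,t)\quad(j\le m),\qquad
u_j(1,t)=\sum_{k\le m}r_{jk}u_k(1,t)\quad(j>m).
\end{equation}

Kmit and Recke \cite{KR} proved a Hopf bifurcation theorem for \eqref{pde}, \eqref{per}, \eqref{refl}. Besides the classical spectral assumptions they require an inequality, $R_0R_1<1$ in their notation, which forces waves of high frequency to lose amplitude on every round trip. Its purpose is to rule out small divisors. Without it, the eigenvalues of the linearization may come arbitrarily close to the integer multiples of the critical eigenvalue, and then there is no Fredholm alternative. For $n\ge3$ this is not a borderline situation (see Section \ref{ex1}). We show that periodic solutions bifurcate nevertheless.

Concerning the data we suppose that
\begin{equation}\label{anal}
\left.\begin{array}{l}
a_j,\ b_j,\ g\mbox{ are $C^\infty$-smooth, real for real arguments, and holomorphic}\\
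\mbox{in all variables except $x$ in a fixed complex neighborhood of zero,}
\end{array}\right\}
\end{equation}
\begin{equation}\label{hyp}
\left.\begin{array}{l}
a_j(x,0)\ne0\mbox{ for all $j$ and $x$, and for each pair $j,l$}\\
\mbox{either }a_j\equiv a_l\mbox{ or }a_j(x,0)\ne a_l(x,0)\mbox{ for all }x\in[0,1],
\end{array}\right\}
\end{equation}
\begin{equation}\label{triv}
b_j(x,\la,0)=0,\qquad g(\la,0,0)=0.
\end{equation}
Let $G_0(\la)$ and $G_1(\la)$ be the derivatives of $g$ at $(\la,0,0)$ with respect to $u(0,t)$ and $u(1,t)$. Let $\Phi(\mu,\la)$ be the matrix which maps $v(0)$ to $v(1)$ for the solutions to
$$
\mu v_j+a_j(x,\la)v_j'+\sum_{l=1}^n\d_{u_l}b_j(x,\la,0)v_l=0,\quad j=1,\dots,n.
$$
The eigenvalues of the linearization at $u=0$ are the zeros $\mu$ of
$$
\Delta(\mu,\la):=\det M(\mu,\la),\qquad M(\mu,\la):=G_0(\la)+G_1(\la)\Phi(\mu,\la).
$$

The next two assumptions are those of Hopf. For some $\om_0>0$ a simple eigenvalue crosses the imaginary axis at $i\om_0$ with nonzero speed,
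\begin{equation}\label{hopf}
\Delta=0,\quad \d_\mu\Delta\ne0,\quad \Re\frac{\d_\la\Delta}{\d_\mu\Delta}\ne0\qquad\mbox{at }(\mu,\la)=(i\om_0,0),
\end{equation}
and there is no resonance,
\begin{equation}\label{nonres}
\Delta(ik\om_0,0)\ne0\quad\mbox{for all }k\in\Z\setminus\{-1,1\}.
\end{equation}
Fix a unit vector $v^0\in\ker M(i\om_0,0)$ and put $z^0(t):=\Re(v^0e^{it})$. We fix the phase of a solution and define its amplitude $\eps$ by
\begin{equation}\label{ampl}
\frac1\pi\int_0^{2\pi}\overline{v^0}\cdot u(0,t)\,e^{-it}dt=\eps.
\end{equation}
Under these assumptions the problem \eqref{pde}--\eqref{per}, \eqref{ampl} has a unique formal solution
\begin{equation}\label{formal}
\om=\om_0+\sum_{r\ge1}\om_r\eps^r,\quad \la=\sum_{r\ge1}\la_r\eps^r,\quad u=\sum_{r\ge1}u^r\eps^r,\qquad u^1(0,\cdot)=z^0,
\end{equation}
in which the $u^r$ are trigonometric polynomials in $t$ (see Section \ref{scaled}). This is the Poincar\'e--Lindstedt series.

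To describe the high frequencies, write $q:=(\om,\la)$, $q^0:=(\om_0,0)$ and
$$
p(x,q):=\Big(\frac{\om}{a_j(x,\la)}\Big)_{j=1}^n,\qquad \al(q):=\int_0^1p(x,q)\,dx,\qquad\al^0:=\al(q^0).
$$
Thus $\al_j$ is the phase lag along the $j$-th characteristic. Let $\Phi^0$ be defined as $\Phi(0,0)$, but with the sum restricted to those $l$ for which $a_l\equiv a_j$. Put
$$
\Delta_\infty(\theta):=\det\big(G_0(0)+G_1(0)\Phi^0E(\theta)\big),\qquad E(\theta):=\diag(e^{-i\theta_1},\dots,e^{-i\theta_n}).
$$
By Lemma \ref{high} below, $\Delta(ik\om_0,0)=\Delta_\infty(k\al^0)+O(1/k)$. The dissipativity condition of \cite{KR} implies that $\Delta_\infty$ has no real zeros. We allow real zeros, and we ask only that the phase lags move across them when the amplitude varies. Namely, we suppose that inserting \eqref{formal} into $p$ gives
$$
p(x,q)=p(x,q^0)+\eps^dp^1(x)+O(\eps^{d+1})
$$
for some $d\in\N$, and that
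\begin{equation}\label{twist}
\left.\begin{array}{l}
\nu:=\int_0^1p^1(x)\,dx\ne0,\mbox{ and }\Delta_\infty\mbox{ does not vanish identically}\\
\mbox{on any line in $\R^n$ parallel to }\nu.
\end{array}\right\}
\end{equation}
In the setting of Theorem \ref{ae} below this twist condition just says that the series for $\om$ is not constant. The last assumption is a Diophantine condition at the bifurcation point. There exist $c_0>0$ and $\tau\in\N$ such that
\begin{equation}\label{dio}
\begin{array}{ll}
|\Delta(ik\om_0,0)|\ge c_0k^{-\tau}&\mbox{for all }k\ge2,\\[1mm]
\dist(m\cdot\al^0,2\pi\Z)\ge c_0|m\cdot\nu|\,|m|^{-\tau}&\mbox{for all }m\in\Z^n\setminus\{0\}.
\end{array}
\end{equation}

\begin{defn}
Put
$$
\ka:=\frac1{32nd(n+\tau+2)},\qquad \ga:=1-\frac\ka2.
$$
For a vector or matrix valued function $z(t)=\sum_{k\in\Z}z_ke^{ikt}$ and $\rho\in[0,3]$ we write
$$
\|z\|_\rho:=\sum_{k\in\Z}e^{\rho|k|^\ga}|z_k|,
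$$
where $|\cdot|$ is the Euclidean, respectively the Frobenius, norm.
\end{defn}

\begin{thm}\label{main}
Suppose \eqref{anal}--\eqref{nonres}, \eqref{twist} and \eqref{dio}. Then there are $\eps_0>0$, a compact set $\EE\subset[0,\eps_0]$ and $C^\infty$-maps $\hat\om,\hat\la:[0,\eps_0]\to\R$ and $\hat u:[0,\eps_0]\times[0,1]\times\R\to\R^n$ with the following properties.

(i) {\rm Existence:} For every $\eps\in\EE\setminus\{0\}$ the function $\hat u(\eps,\cdot,\cdot)$ solves \eqref{pde}--\eqref{per} with $\om=\hat\om(\eps)$ and $\la=\hat\la(\eps)$. It has amplitude $\eps$ and minimal period $2\pi$. Moreover,
$$
\meas([0,\de]\setminus\EE)=O(\de^2)\quad\mbox{as }\de\to0.
$$

(ii) {\rm Asymptotic expansion:} The Taylor series of $\hat\om,\hat\la,\hat u$ at $\eps=0$ are the series \eqref{formal}. In particular, the first nonzero $\la_r$, if there is one, gives the bifurcation direction.

(iii) {\rm Local uniqueness:} There is $\de_0>0$ such that for $\eps\in\EE\cap(0,\de_0)$ no other $C^1$-solution to \eqref{pde}--\eqref{per}, \eqref{ampl} satisfies $|\om-\om_0|+|\la|+\|\eps^{-1}u(0,\cdot)-z^0\|_2<\de_0$.
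\end{thm}

The second result shows that, for arbitrarily large reflection coefficients, the Diophantine condition is almost never a restriction.

\begin{thm}\label{ae}
Consider \eqref{pde}, \eqref{per}, \eqref{refl} under the assumptions \eqref{anal}--\eqref{triv}. Let the $a_j$ be independent of $\la$, positive for $j\le m$ and negative for $j>m$. Let $b_j$ and $r_{jk}$ depend analytically on a further parameter $\xi$ in an open interval, and let \eqref{hopf} hold for all $\xi$ with an analytic, nonconstant frequency $\om_0(\xi)$. Then for almost every $\xi$ the following holds. If \eqref{nonres} is satisfied and $\om_r\ne0$ for some $r\ge1$, then the conclusions of Theorem \ref{main} are valid.
\end{thm}

In the dissipative case the bifurcating solutions fill a curve. The third result shows that this cannot be expected here.

\begin{thm}\label{gaps}
There is a problem with $n=3$ which satisfies all assumptions of Theorem \ref{main} and for which no curve of nonzero solutions $(\om,\la,u)$, continuous in the supremum norm, emanates from $(\om_0,0,0)$.
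\end{thm}

The plan of the paper is the following. In Section \ref{abstr} we replace \eqref{pde}--\eqref{per} by an equation for the trace $u(0,\cdot)$ and compute its linearization at high frequencies. Section \ref{qp} contains the multiscale analysis of the quasi-periodic matrices which arise. In Section \ref{gal} we solve a sequence of Galerkin equations, discarding some amplitudes at each step. In Section \ref{measure} we estimate the discarded set and prove Theorems \ref{main} and \ref{ae}. Section \ref{examples} contains two examples, the second of which proves Theorem \ref{gaps}. The appendix recalls Cartan's estimate and derives a matrix version of it.

\subsection{Applications and limitations}

Suppose that the linearized equations are coupled only through the boundary conditions, as for transmission lines with boundary feedback. Then $\Delta(ik\om_0,0)=\Delta_\infty(k\al^0)$, so that \eqref{hopf} itself gives $\Delta_\infty$ a real zero. Hence no Hopf point of such a system is dissipative in the sense of \cite{KR}. Section \ref{ex1} applies Theorem \ref{main} to a system of this kind.

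Theorem \ref{main} also yields a Lyapunov center theorem. Suppose that a problem without parameter has a positive definite quadratic energy $Q$ which is conserved, and add $\la u_j$ to $b_j$. Then $\Delta$ depends only on $\mu+\la$, so transversality is automatic. The energy identity becomes $\om\,dQ/dt=-2\la Q$, which forces $\hat\la=0$ on $\EE$.

Our assumptions are stronger than those of \cite{KR} in three respects: analyticity, \eqref{twist} and \eqref{dio}. The uniqueness class is also smaller. We prove nothing about stability, quasilinear systems or several space dimensions. We do not know whether the gaps of Theorem \ref{gaps} occur for generic data.

\subsection{Some remarks on related work}

After \cite{KR}, Kmit and Recke proved a Hopf theorem for semilinear wave equations with delay \cite{KRdelay} and studied the regularity of periodic solutions \cite{KRreg,KRhigh}. These papers impose conditions which keep small divisors away. Craig \cite{Craig} used a Nash--Moser method for bifurcation in dissipative hyperbolic equations. Kosovali\'c and Pigott \cite{KP} treated a wave equation with arbitrarily small viscoelastic damping, for which no Diophantine condition is needed.

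Cantor families of periodic solutions are well known for conservative wave equations, see Craig and Wayne \cite{CW} and Berti and Bolle \cite{BB}. There the linearized operators are selfadjoint, and the small divisors are controlled by variation of eigenvalues and by separation of the singular sites. Neither tool is at our disposal. The operators are not normal, and the singular sites are the visits of an orbit in an $n$-torus to a neighborhood of the zero set of $\Delta_\infty$.

The design of our iteration, with subexponential weights and Green's function estimates on intervals of polylogarithmic length, is taken from Bourgain \cite{Bou}. The idea of replacing eigenvalue variation by a matrix version of Cartan's estimate, combined with a sublinear bound for the number of bad sites, is due to Bourgain, Goldstein and Schlag \cite{BGS}; see also \cite{Bou}. Lemmas \ref{step} and \ref{matcartan} follow their pattern. In those works the sublinear bound and the exclusion of parameters come from the theory of semialgebraic sets, and the frequency vector ranges over an open set. In our problem it moves along a single curve, which is unknown and may be straight. We therefore prove the large deviation estimate on every segment with direction in a cone around $\nu$, count bad sites by means of returns in this cone, and apply Cartan's estimate directly to the amplitude.

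\section{Abstract formulation of \eqref{pde}--\eqref{per}}\label{abstr}

Throughout, $C$ and $c$ denote positive constants which depend only on the data, and $\Pi_N$ is the projection onto the Fourier modes $|k|\le N$. We put $\Pi_\infty:=I$.

\subsection{The equation for the trace}

Regard $p$ as a diagonal matrix and put $f_j:=-b_j/a_j$. We read \eqref{pde} as an evolution equation in $x$ for $2\pi$-periodic functions of $t$:
\begin{equation}\label{side}
\d_xu+p(x,q)\d_tu=f(x,\la,u),\qquad u(0,\cdot)=z.
\end{equation}
For real $q$ this problem has at most one $C^1$-solution, and \eqref{pde}--\eqref{per} becomes
$$
F(z,q):=g(\la,z,u(1,\cdot))=0.
$$
We denote by $T(z,q)$ the matrix of $\d_zF(z,q)$ in the Fourier basis. Its entries $T(k,l)$ are $n\times n$ blocks.

\begin{lemma}\label{trace}
There exists $\de_1>0$ such that the following holds for all $N\in\N\cup\{\infty\}$ and $\rho\in[0,3]$. The map $F$ is defined for complex $z$ and $q$ with
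\begin{equation}\label{dom}
z=\Pi_Nz,\quad\|z\|_\rho<\de_1,\quad|q-q^0|<\de_1,\quad\max_{j,x}|\Im p_j(x,q)|\le1/N,
\end{equation}
and $\|F(z,q)\|_\rho\le C\|z\|_\rho$. It is holomorphic in $z$, and for $N<\infty$ it is holomorphic in $(z,q)$ in the interior of this set. For $|l|\le N$ we have $|M(il\om,\la)|\le C$ and
\begin{equation}\label{Tdecay}
\sum_{k\in\Z}e^{\rho|k-l|^\ga}\big|T(k,l)-\de_{kl}M(il\om,\la)\big|\le C\|z\|_\rho.
\end{equation}
\end{lemma}

\begin{proof}
Let $U(x,y)$ be the Fourier multiplier with symbol $\exp(-ik\int_y^xp)$. Then \eqref{side} reads
$$
u(x)=U(x,0)z+\int_0^xU(x,y)f(y,\la,u(y))\,dy.
$$
At the point $x$ we use the norm $[u]_x:=\sum_ke^{\rho|k|^\ga+(1-x)|k|/N}|u_k|$. It is submultiplicative, because the exponent is subadditive in $k$. Hence $f$ and $g$ act through their power series on a fixed ball, where they are Lipschitz continuous together with their derivatives. By \eqref{dom} we have $[U(x,y)u]_x\le[u]_y$ for $y\le x$, and $[z]_0\le e\|z\|_\rho$. So for small $\de_1$ the Picard iteration converges on $[0,1]$, uniformly in $(z,q)$, and $[u(x)]_x\le C\|z\|_\rho$. The Fourier coefficients of the iterates are holomorphic. Together with the uniform bound this proves the holomorphy of $F$. By uniqueness, $F$ does not depend on $N$ or $\rho$.

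Write the solution to the linearized equation with initial value $e^{ilt}I$ as $e^{ilt}Y$. Then $Y$ solves a linear integral equation of the same type, with initial value $I$, coefficient $\d_uf(y,\la,u(y))$ and propagator $\exp(-il\int_y^xp)U(x,y)$. For $|l|\le N$ this propagator has norm at most $e$. By Gronwall's lemma $[Y(x)]_x\le C$, and $Y$ differs by at most $C\|z\|_\rho$ from its value for $z=0$. At $x=1$ that value is $\Phi(il\om,\la)$. This gives the remaining assertions.
\end{proof}

\subsection{The linearization at high frequencies}

Put $A^0:=G_0(0)$ and $B^0:=G_1(0)\Phi^0$.

\begin{lemma}\label{high}
Let $z$ and $q$ be real with $\|z\|_2<\de_1$ and $|q-q^0|<\de_1$, where $\de_1$ is small. Then there are matrix functions $A(t)$ and $B(t)$ such that
$$
\|A-A^0\|_2+\|B-B^0\|_2\le C(\|z\|_2+|\la|)
$$
and
\begin{equation}\label{Tasym}
\big|T(k,l)-A_{k-l}-B_{k-l}E(l\al(q))\big|\le C/|l|\quad\mbox{for all $k$ and all }l\ne0.
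\end{equation}
The functions $u$, $A$ and $B$, measured in the supremum norm, depend Lipschitz continuously on $(z,q)$.
\end{lemma}

\begin{proof}
Put $V:=\d_uf(x,\la,u(x,t))$. Let $V^\circ$ be the block diagonal part of $V$, which consists of the entries $(j,j')$ with $a_j\equiv a_{j'}$. Define $W$ by
$$
\d_xW+p\,\d_tW=V^\circ W,\qquad W(0,t)=I.
$$
Then $W$ is block diagonal and commutes with $p$. The diagonal blocks of $(V-V^\circ)W$ vanish. So by \eqref{hyp} there is a unique $Z$ with vanishing diagonal blocks such that
$$
i(pZ-Zp)=(V-V^\circ)W.
$$
The functions $u(x,\cdot)$ and $W(x,\cdot)$ are bounded in $\|\cdot\|_2$. By the differential equations, $u$ and $W$ are bounded in $C^1$, and so are $V$ and $Z$. With $\Theta:=\exp(il(t-\int_0^xp))$ we get
$$
(\d_x+p\,\d_t-V)\big((W+l^{-1}Z)\Theta\big)=l^{-1}(\d_xZ+p\,\d_tZ-VZ)\Theta.
$$
Integration along characteristics shows that the solution to the linearized equation with initial value $e^{ilt}I$ equals $W\Theta+O(1/|l|)$ uniformly. Since $\Theta(1,t)=e^{ilt}E(l\al(q))$, we obtain \eqref{Tasym} with
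$$
A:=\d_{u(0,t)}g,\qquad B:=(\d_{u(1,t)}g)\,W(1,\cdot),
$$
the derivatives being taken at $(\la,z,u(1,\cdot))$. For $z=0$ and $\la=0$ we have $W(1,\cdot)=\Phi^0$. Hence Gronwall's lemma in $\|\cdot\|_2$ gives the first estimate. The Lipschitz dependence follows from Gronwall's lemma in the supremum norm, because $\d_tu$ and $\d_tW$ are bounded.
\end{proof}

\subsection{The scaled equation}\label{scaled}

Condition \eqref{ampl} is built in by the ansatz
$$
z=\eps(z^0+w),\qquad \overline{v^0}\cdot w_1=v^0\cdot w_{-1}=0,
$$
where $w_{\pm1}$ are Fourier coefficients. Put $X:=(w,q-q^0)$ and $\|X\|_\rho:=\|w\|_\rho+|q-q^0|$. Let $\XX_N$ be the complex space of all such $X$ with $w=\Pi_Nw$. It has the same dimension as the range of $\Pi_N$. We have to solve
$$
\F(X,\eps):=\eps^{-1}F(\eps(z^0+w),q)=0.
$$
The singularity at $\eps=0$ is removable, and $\d_w\F=T$. By Lemma \ref{trace} and Cauchy's inequalities there is $\de_2>0$ such that in each norm $\|\cdot\|_\rho$
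\begin{equation}\label{cauchy}
\|\F\|\le C,\qquad\|\F'\|+\|\F''\|\le CN^2
\end{equation}
on the set where $X\in\XX_N$, $\|X\|_\rho+|\eps|<\de_2$ and $|\Im q|<\de_2/N$. Here the derivatives are taken with respect to $(X,\eps)\in\XX_N\times\C$. On the same set the first derivatives of $T(k,l)$ and $M(il\om,\la)$, $|l|\le N$, are bounded by $CN$.

\begin{lemma}\label{L0}
We have $\F(0,0)=0$. The operator $\d_X\F(0,0)$ maps $\XX_N$ bijectively onto the range of $\Pi_N$, and its inverse is bounded by $CN^\tau$ in each norm $\|\cdot\|_\rho$.
\end{lemma}

\begin{proof}
The $k$-th Fourier coefficient of $\F(X,0)$ is $M(ik\om,\la)(z^0_k+w_k)$. So on the modes $k\ne\pm1$ the derivative acts as $M(ik\om_0,0)$. The inverse of this matrix is bounded by $C(1+|k|)^\tau$, by Cramer's rule, \eqref{nonres} and \eqref{dio}.

Since $i\om_0$ is a simple zero of $\Delta(\cdot,0)$, the matrix $M(i\om_0,0)$ has rank $n-1$. It maps the admissible $w_1$ bijectively onto its range. Let $v^*$ span its left kernel. By Jacobi's formula, $v^*(\d M)v^0$ is a fixed nonzero multiple of $\d\Delta$, for $\d=\d_\mu$ and $\d=\d_\la$. The same holds for $k=-1$ with conjugate coefficients. So the operator is bijective on the modes $\pm1$ if $i\d_\mu\Delta$ and $\d_\la\Delta$ are linearly independent over $\R$. This is \eqref{hopf}.
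\end{proof}

The Taylor coefficients of $\F$ at $(0,0)$ are obtained by solving linear equations whose coefficients do not depend on $t$. They therefore map trigonometric polynomials to trigonometric polynomials, and Lemma \ref{L0} determines the series \eqref{formal} recursively. We also get the following fact.
\begin{equation}\label{jets}
\left.\begin{array}{l}
\mbox{Given $R$, for all large $N$ every holomorphic solution $X(\eps)$ to}\\
\Pi_N\F(X,\eps)=0\mbox{ in $\XX_N$ with $X(0)=0$ agrees with \eqref{formal} to order $R$.}
\end{array}\right\}
\end{equation}

\section{Quasi-periodic matrices}\label{qp}

In view of Lemma \ref{high} we study the matrices
\begin{equation}\label{model}
H_\theta(k,l):=A_{k-l}+B_{k-l}E(\theta+l\al),\qquad k,l\in\Z,
\end{equation}
where $\al\in\R^n$ and $\|A-A^0\|_2+\|B-B^0\|_2\le1$. They satisfy
$$
H_\theta(k+m,l+m)=H_{\theta+m\al}(k,l).
$$
All constants in this section are independent of $\al$, $A$ and $B$. We fix $C_0$ so large that
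\begin{equation}\label{col}
\sum_ke^{2|k-l|^\ga}|H(k,l)|\le C_0\quad\mbox{for all }l
\end{equation}
for $H=H_\theta$ with $|\Im\theta|\le1$, and that $\sum_ke^{\rho|k-l|^\ga}|T(k,l)|\le C_0$ in the situation of \eqref{Tdecay}.

\subsection{Good intervals}

The length of an interval $I\subset\Z$ is the number of its elements. We write $H_I$ for the restriction of a matrix $H$ to $I\times I$.

\begin{defn}
For a matrix $G$ on an interval $I$ of length $\ell$ put
$$
\tn G^2:=\sum_{k,l\in I}e^{2\ell^{\ga-1}|k-l|}|G(k,l)|^2.
$$
We call $H$ \emph{good} on $I$ if $H_I$ is invertible and $\tn{H_I^{-1}}\le\exp\ell^{1-\ka}$. We call it \emph{nearly good} if $\tn{H_I^{-1}}\le2\exp\ell^{1-\ka}$.
\end{defn}

The norm $\tn\cdot$ is submultiplicative, and a matrix whose blocks are bounded by $e^{-\ell}$ has norm at most $\ell\exp(\ell^\ga-\ell)$. So for large $\ell$ the Neumann series shows that
\begin{equation}\label{stable}
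\mbox{a good matrix stays nearly good if each block changes by at most }e^{-\ell}.
\end{equation}

Let $\Lambda$ be an interval of length at least $\ell$. For each $k\in\Lambda$ we choose an interval $I(k)\subset\Lambda$ of length $\ell$ which contains $k$ and satisfies $\dist(k,\Lambda\setminus I(k))\ge\ell/3$.

\begin{lemma}\label{local}
Let a matrix $H$ on $\Lambda$ be nearly good on $I=I(k)$. Let $y_k$ be the $k$-th block column of $H_I^{-1}$, extended by zero. Suppose that $\psi:\Lambda\to\R$ and $\sigma\in(0,1]$ satisfy, for all $l\in I$,
$$
|\psi(l)-\psi(k)|\le\tfrac12\ell^{\ga-1}|l-k|,\qquad
\sum_{m\in\Lambda}e^{\psi(m)-\psi(l)+\sigma|m-l|^\ga}|H(m,l)|\le C_0.
$$
Then
\begin{align*}
\sum_le^{\psi(l)-\psi(k)}|y_k(l)|&\le2\ell\exp\ell^{1-\ka},\\
\sum_me^{\psi(m)-\psi(k)}|(Hy_k)(m)-\de_{mk}|&\le2C_0\ell\exp\big(\ell^{1-\ka}-\sigma\ell^\ga/12\big).
\end{align*}
\end{lemma}

\begin{proof}
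We have $e^{\psi(l)-\psi(k)}|y_k(l)|\le2\exp(\ell^{1-\ka}-\frac12\ell^{\ga-1}|l-k|)$, which gives the first bound. In the second sum only $m\notin I$ contribute. For such $m$ and for $l\in I$, one of the numbers $|m-l|$ and $|l-k|$ is at least $\ell/6$. Hence $\sigma|m-l|^\ga+\frac12\ell^{\ga-1}|l-k|\ge\sigma\ell^\ga/12$. Summing first over $m$ and then over $l$ gives the second bound.
\end{proof}

With a large integer $L$ we associate the two smaller scales
$$
\ell_1:=\lceil L^{\ka^2/24}\rceil,\qquad\ell_2:=\lceil L^{\ka/12}\rceil.
$$
For a matrix $H$ on $[1,L]$ we put $H^\pm(k,l):=e^{\pm L^{\ga-1}(k-l)}H(k,l)$. This is a conjugation, so it commutes with products and inverses. If $\|\cdot\|$ is the Euclidean operator norm, then
\begin{equation}\label{pm}
\tn G\le\sqrt{nL}\,(\|G^+\|+\|G^-\|),\qquad\mbox{and \eqref{col} implies }\|H^\pm\|\le C_0L.
\end{equation}

\begin{lemma}\label{sing}
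Let $L$ be large and $\ell\in\{\ell_1,\ell_2\}$. Let a matrix $H$ on $[1,L]$ satisfy \eqref{col} and be nearly good on all but at most $D$ subintervals of length $\ell$. Then each of $H^\pm$ has at most $n\ell D$ singular values smaller than $e^{-\ell}$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the space of vectors supported on those $k$ for which $H$ is nearly good on $I(k)$. Its codimension is at most $n\ell D$. Let $\Psi$ have the columns $y_k$ for these $k$, and zero columns otherwise. Lemma \ref{local} applies with $\psi(k)=\pm L^{\ga-1}k$ and $\sigma=1$. As $\ell$ is a fixed power of $L$, it gives $\|\Psi^\pm\|\le e^\ell/2$ and $\|H^\pm\Psi^\pm v-v\|\le\|v\|/2$ for $v\in\mathcal V$. Hence $\Psi^\pm\mathcal V$ has the same dimension as $\mathcal V$, and $\|H^\pm y\|\ge e^{-\ell}\|y\|$ on this space. The min-max principle finishes the proof.
\end{proof}

\subsection{Returns in a cone}

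By \eqref{twist} and analyticity, $\Delta_\infty$ does not vanish identically on any segment parallel to $\nu$. By compactness of the torus we can fix $\vartheta\in(0,|\nu|/4)$ such that the cone
$$
\K:=\{sy:\ s\ge0,\ |y-\nu|\le2\vartheta\}
$$
has the property
\begin{equation}\label{cone}
\max_{0\le s\le1}|\Delta_\infty(\theta+sy)|\ge c\quad\mbox{for all $\theta\in\R^n$ and all unit vectors }y\in\K.
\end{equation}
Note that a vector within distance $2\vartheta s$ of $s\nu$ lies in $\K$ and has length between $s|\nu|/2$ and $3s|\nu|/2$.

\begin{defn}
A vector $\al\in\R^n$ has a \emph{$P$-return} if there are an integer $k$ with $0<|k|\le P$ and a vector $y\in k\al+2\pi\Z^n$ such that
$$
y\in\K,\qquad P^{-1}\le|y|\le P^{-8\ka}.
$$
It has a \emph{stable} $P$-return if every $\al'$ with $|\al'-\al|\le P^{-3}$ has a $P$-return.
\end{defn}

Both conditions define closed sets of vectors $\al$.

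\begin{lemma}\label{returns}
There exists $P_*$ such that the following holds for $P\ge P_*$.

(i) Every $\al$ with $|\al-\al^0|\le P^{-1/(4nd)}$ has a $P$-return.

(ii) Let $S\subset[0,1]$ be compact, and let $\al:S\to\R^n$ satisfy
$$
|\al(\eta)-\al(\eta')-(\eta-\eta')\nu|\le\vartheta|\eta-\eta'|.
$$
Then $\al(\eta)$ has a stable $P$-return for all $\eta\in S$ outside a set of measure at most $CP^{-1/(2n)}$.
\end{lemma}

\begin{proof}
(i) Put $s:=P^{-8\ka}/(2|\nu|)$ and $r:=\vartheta s$. Rescale and periodize the convolution square of an even, nonnegative bump function. This gives a function $\chi(\theta)=\sum_m\chi_me^{im\cdot\theta}$, supported within distance $r$ of $2\pi\Z^n$, with
$$
\chi_m\ge0,\qquad\chi_0=1,\qquad\sum_m\chi_m|m|^\tau\le Cr^{-n-\tau}.
$$
For $Q\in\N$ we have
$$
\frac1Q\sum_{|k|<Q}\Big(1-\frac{|k|}Q\Big)\chi(k\al^0-s\nu)=\sum_m\chi_me^{-ism\cdot\nu}K_Q(m\cdot\al^0),
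$$
where $K_Q(x):=\sin^2(Qx/2)/(Q\sin(x/2))^2$. This function satisfies $K_Q(0)=1$ and $0\le K_Q(x)\le\pi/(Q\dist(x,2\pi\Z))$. If we replace $e^{-ism\cdot\nu}$ by $1$, the right-hand side becomes at least $1$. By \eqref{dio} this replacement causes an error of at most $Cr^{-n-\tau}/Q$. So the sum is nonzero for some $Q\le CP^{8\ka(n+\tau)}\le P$.

Hence there is $k$ with $|k|<Q$ such that $k\al^0$ is within distance $\vartheta s$ of $s\nu$ modulo $2\pi\Z^n$. Clearly $k\ne0$. For $\al$ as in (i) we have $|k||\al-\al^0|\le CP^{-16\ka}\le\vartheta s$, by the choice of $\ka$. So $k$ gives a $P$-return of $\al$.

(ii) Fix $\eta_1\in S$. By Dirichlet's theorem there is $k\in[1,P]$ with $\dist(k\al(\eta_1),2\pi\Z^n)\le CP^{-1/n}$. Let $C'$ be a large constant, and let $\eta\in S$ be such that
$$
C'P^{-1/n}\le s:=k|\eta-\eta_1|\le P^{-1/(2n)}.
$$
If $|\al'-\al(\eta)|\le P^{-3}$, then one of the vectors $\pm k\al'$ is, modulo $2\pi\Z^n$, within distance $\vartheta s+CP^{-1/n}+P^{-2}\le2\vartheta s$ of $s\nu$. Since $8\ka<1/(2n)$, this is a $P$-return.

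Thus, in the open interval of radius $P^{-1/(2n)}/k$ around $\eta_1$, the exceptional points fill at most the fraction $C'P^{-1/(2n)}$. Finitely many of these intervals cover $S$, and they can be chosen so that no point lies in more than two of them. Summation gives the assertion.
\end{proof}

\subsection{Large deviations along segments}

Let $\BB_\ell$ be the set of all $\theta\in\R^n$ for which $H_\theta$ is not good on $[1,\ell]$. It is periodic. We are going to prove the following property.
\begin{quote}
$({\rm P}_\ell)$\quad Every segment of length one with direction in $\K$ meets $\BB_\ell$ in a set of linear measure at most $\exp(-\ell^\ka)$.
\end{quote}

\begin{lemma}\label{count}
Let $L$ be large. Suppose that $({\rm P}_{\ell_1})$ holds and that $\al$ has a $P$-return for some $P\in(\sqrt L/2,\sqrt L\,]$. Then for every $\theta\in\R^n$
$$
\#\{0\le m<L:\ \theta+m\al\in\BB_{\ell_1}\}\le C\ell_1^nL^{1-4\ka}.
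$$
\end{lemma}

\begin{proof}
Write $\ell=\ell_1$, and let $H$ be the restriction of $H_\theta$ to $[1,\ell]$. Whether $\theta$ lies in $\BB_\ell$ is decided by the signs of
$$
|\det H|^2\qquad\mbox{and}\qquad\tn{\operatorname{adj}H}^2-\exp(2\ell^{1-\ka})|\det H|^2.
$$
Both are trigonometric polynomials of degree at most $\ell$ in each $\theta_j$. On a line they are exponential sums with at most $(2\ell+1)^n$ terms and with frequencies of size at most $n\ell$. A nonzero sum of $J$ exponentials with frequencies of size at most $R$ has at most $C(J+R)$ zeros in a disc of radius one \cite{Tij}. So $\BB_\ell$ meets a unit segment in at most $C\ell^n$ intervals. If the direction of the segment is in $\K$, each of them has length at most $\exp(-\ell^\ka)<1/P$.

Let $k$ and $y$ be given by the return, and put $J:=\lfloor1/|y|\rfloor$. Split $[0,L-1]$ into at most $L/J+2|k|\le CL^{1-4\ka}$ arithmetic progressions with difference $k$ and at most $J$ terms. Along each of them the points $\theta+m\al$ lie, modulo $2\pi\Z^n$, on a unit segment with direction $y$. Their mutual distances are at least $|y|\ge1/P$. Hence at most $C\ell^n$ of them belong to $\BB_\ell$.
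\end{proof}

The next lemma will be used twice: for the induction on scales, and in Section \ref{measure} for the true linearization as a function of the amplitude.

\begin{lemma}\label{step}
In addition to the assumptions of Lemma \ref{count} suppose $({\rm P}_{\ell_2})$. Let $H(s)$ be a family of matrices on $[1,L]$ with the following properties.

(a) It is holomorphic and satisfies \eqref{col} for $|s|\le e^{2\ell_1}$.

(b) There are $\theta^0\in\R^n$ and a unit vector $y\in\K$ such that for each $\zeta\in[0,e^{-4d\ell_1}]$ there is $s\in[0,1]$, with $s=0$ for $\zeta=0$, for which
$$
|H(s)(k,l)-H_{\theta^0+\zeta y}(k,l)|\le e^{-\ell_2}\quad\mbox{for all }k,l\in[1,L].
$$

Then $H(s)$ is good on $[1,L]$ for all $s\in[-1,1]$ outside a set of measure at most $\exp(-2L^\ka)$.
\end{lemma}

\begin{proof}
We check the assumptions of Lemma \ref{matcartan} for $H^\pm(s)$, with $K=\ell_2$ and $\de=e^{-\ell_1}$. By (a), \eqref{pm} and the Schwarz lemma, for $|s|\le12$ we have
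$$
\|H^\pm(s)-H^\pm(0)\|\le CLe^{-2\ell_1}\le\de/2.
$$
By (b) with $\zeta=0$, \eqref{stable} and Lemmas \ref{count} and \ref{sing}, the matrix $H^\pm(0)$ has at most $D:=C\ell_1^{n+1}L^{1-4\ka}$ singular values smaller than $\de$.

Consider the $\zeta\in[0,1]$ for which $H_{\theta^0+\zeta y}$ fails to be good on some subinterval of $[1,L]$ of length $\ell_2$. By $({\rm P}_{\ell_2})$ they form a set of measure at most $L\exp(-\ell_2^\ka)$. This is smaller than $e^{-4d\ell_1}$, because $\ell_2^\ka\ge c\ell_1^2$. So (b) and \eqref{stable} provide $s_0\in[0,1]$ such that $H(s_0)$ is nearly good on all these subintervals. Lemma \ref{sing} gives $\|H^\pm(s_0)^{-1}\|\le e^{\ell_2}$.

Now apply Lemma \ref{matcartan} with $t=3L^\ka$. Outside a set of measure $C\exp(-3L^\ka)$ we get
$$
\log\|H^\pm(s)^{-1}\|\le C\ell_1^{n+1}\ell_2L^{1-3\ka}\le L^{1-2\ka}.
$$
By \eqref{pm}, $H(s)$ is good for these $s$.
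\end{proof}

\begin{lemma}\label{ldt}
There exist $L_*$ and $\de_*>0$ with the following property. Suppose that $\|A-A^0\|_2+\|B-B^0\|_2\le\de_*$, and that $\al$ has a $P$-return for every power of two $P$ with $P_*\le P\le\sqrt{L'}$. Then $({\rm P}_L)$ holds for $L_*\le L\le L'$.
\end{lemma}

\begin{proof}
First let $A=A^0$ and $B=B^0$. Then $H_\theta$ is block diagonal, and its blocks have the determinants $\Delta_\infty(\theta+l\al)$. Take a unit segment with direction in $\K$. By \eqref{cone} and \eqref{cartan}, the determinants with $1\le l\le L$ have modulus at least $\exp(-CL^\ka)$ outside a subset of measure $CL\exp(-2L^\ka)$. Hence there is $L_*$ such that $({\rm P}_L)$ holds for all $L\ge L_*$, even with the bound $\frac12\exp L^{1-\ka}$ in the definition of a good matrix.

Choose $L^*\ge4P_*^2$ so large that for $L>L^*$ Lemma \ref{step} applies and $L_*\le\ell_1\le\ell_2<L$. If $\de_*$ is small, the Neumann series gives $({\rm P}_L)$ for the finitely many $L\in[L_*,L^*]$.

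For $L>L^*$ we use induction. Put $r:=e^{-4d\ell_1}$. For any $\theta^0$ and any unit vector $y\in\K$, Lemma \ref{step} applies to $H(s):=H_{\theta^0+sry}$. So $\BB_L$ meets the segment from $\theta^0-ry$ to $\theta^0+ry$ in measure at most $r\exp(-2L^\ka)$. A unit segment is covered by at most $1/r$ such pieces.
\end{proof}

\section{Galerkin procedure}\label{gal}

In this and the next section $j$ counts the steps of an iteration. We put
$$
N_j:=2^j,\qquad L_j:=j^{6/\ka},\qquad\rho_j:=2+\frac1j,\qquad r_j:=e^{-3L_j}.
$$
Let $\F_j$ be the restriction of $\Pi_{N_j}\F$ to $\XX_{N_j}$. The iteration starts at a large index $j_0$, and the constants $C$ do not depend on $j_0$. We put $\eps_0:=r_{j_0}$ and $\G_{j_0}:=[0,\eps_0]$.

We shall construct compact sets $\G_j$ and solutions $X_j=(w^j,q_j-q^0)$ to $\F_j=0$. For these we write
\begin{gather*}
\Omega_j:=\{\eps\in\C:\dist(\eps,\G_j)<r_j\},\qquad \Omega_j':=\{\eps\in\C:\dist(\eps,\G_j)<r_j/2\},\\
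T_j(\eps):=T\big(\eps(z^0+w^j(\eps)),q_j(\eps)\big),\qquad
\beta_j(\eps):=\eps^{-d}\big(p(\cdot,q_j(\eps))-p(\cdot,q^0)\big).
\end{gather*}
The values of $\beta_j$ lie in $C([0,1];\C^n)$. Given $\G_j$ and $X_j$, we define $\G_{j+1}$ as the set of all $\eps\in\G_j$ such that
\begin{gather}
\al(q_j(\eps))\mbox{ has a stable $N_j$-return},\label{keep1}\\
T_j(\eps)\mbox{ is nearly good on all intervals of length $L_j$ in }\{N_j/4\le|k|\le2N_j\}.\label{keep2}
\end{gather}
Both conditions are closed.

\begin{lemma}\label{iter}
If $j_0$ is large, then for each $j\ge j_0$ we have $0\in\G_j$, and there is a holomorphic map $X_j:\Omega_j\to\XX_{N_j}$, real for real $\eps$, with the following properties.

(i) $\F_j(X_j(\eps),\eps)=0$ and $X_j(0)=0$.

(ii) If $j>j_0$, then $\|X_j-X_{j-1}\|_{\rho_j}\le\exp(-\sqrt{N_j})$ on $\Omega_j$.

(iii) For $\eps\in\G_j$ the operator $\d_X\F_j(X_j(\eps),\eps)$ is invertible, and its inverse is bounded by $e^{L_j}$ in each norm $\|\cdot\|_\rho$ with $0\le\rho\le\rho_j$.
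\end{lemma}

\begin{proof}
We split the induction into five claims, and we write $N=N_j$ and $L=L_j$.

\begin{claim}\label{c1}
The assertions hold for $j=j_0$, and $X_{j_0}$ is holomorphic with $\|X_{j_0}\|_3\le N^{-\tau-3}$ on the disc $|\eps|<N^{-2\tau-6}$.
\end{claim}
\begin{proof}[Proof of Claim]
By Lemma \ref{L0} and \eqref{cauchy}, for $\eps$ in this disc the map $X\mapsto X-\d_X\F_j(0,0)^{-1}\F_j(X,\eps)$ is a contraction of the ball $\|X\|_3\le N^{-\tau-3}$ into itself. Its fixed point is holomorphic in $\eps$, and by uniqueness it is real for real $\eps$. The disc contains $\Omega_{j_0}$. The Neumann series gives (iii) with the bound $CN^\tau$.
\end{proof}

Now assume the assertions for the indices up to $j$.

\begin{claim}\label{c2}
On $\Omega_j'$ the maps $X_j$, in the norm $\|\cdot\|_{\rho_j}$, and $\beta_j$ are holomorphic and Lipschitz continuous with a constant $C$. Moreover, $\beta_j(0)=p^1$.
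\end{claim}
\begin{proof}[Proof of Claim]
By \eqref{jets}, all $X_i$ with $j_0\le i\le j$ agree with the formal solution to order $d+1$. So $\beta_i$ is holomorphic and $\beta_i(0)=p^1$, and the derivatives of $X_{j_0}$ and $\beta_{j_0}$ at zero do not depend on $j_0$. By Claim \ref{c1} and Cauchy's inequalities, these derivatives vary by at most $N_{j_0}^Cr_{j_0}\le1$ on $\Omega_{j_0}$.

For $i>j_0$, the differences $X_i-X_{i-1}$ and $\beta_i-\beta_{i-1}$ are bounded by $Cr_i^{-d}\exp(-\sqrt{N_i})$ on $\Omega_i$. For $\beta_i-\beta_{i-1}$ on the disc $|\eps|<r_i$ this uses the Schwarz lemma. Hence their Lipschitz constants on $\Omega_i'$ are at most $Cr_i^{-d-1}\exp(-\sqrt{N_i})$. Indeed, use Cauchy's inequality for two points at distance less than $r_i/4$, and the supremum bound otherwise. The sum of these constants over $i>j_0$ is at most one.
\end{proof}

\begin{claim}\label{c3}
Let $\eps\in\G_j$. Then \eqref{keep1} holds if $\eps\le cN^{-1/(4nd)}$, and \eqref{keep2} holds if $\eps\le N^{-\tau-2}$. In particular, $0\in\G_{j+1}$.
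\end{claim}
\begin{proof}[Proof of Claim]
Claim \ref{c2} gives $\|X_j(\eps)\|_{\rho_j}\le C\eps$. So the first assertion follows from Lemma \ref{returns}(i). On an interval as in \eqref{keep2}, the matrix $T_j(\eps)$ differs from $\diag M(il\om_0,0)$ by at most $CLN\eps$ in the norm $\tn\cdot$, by \eqref{Tdecay}. By \eqref{dio} the inverse of the diagonal matrix has norm at most $CLN^\tau\le\exp L^{1-\ka}$. The Neumann series gives the second assertion.
\end{proof}

\begin{claim}\label{c4}
For $\eps\in\G_{j+1}$ the operator $\LL:=\d_X\F_{j+1}(X_j(\eps),\eps)$ is invertible, and its inverse is bounded by $2e^{L}$ in each norm $\|\cdot\|_\rho$ with $0\le\rho\le\rho_{j+1}$.
\end{claim}
\begin{proof}[Proof of Claim]
Put $\sigma:=\rho_j-\rho_{j+1}=1/(j(j+1))$. We define an approximate right inverse $\Psi$ on the functions $h=ve^{ikt}$ with $v\in\C^n$ and $|k|\le2N$. As $\|\cdot\|_\rho$ is a weighted $l^1$-norm, it suffices to estimate $\Psi$ and $\LL\Psi-I$ on these functions.

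For $|k|\le N/2$ put $\Psi h:=\d_X\F_j(X_j(\eps),\eps)^{-1}h$. Then $\|\Psi h\|_\rho\le e^L\|h\|_\rho$. The function $\LL\Psi h-h$ contains only modes of modulus larger than $N$, and its $\rho_j$-norm is at most $CN^2e^L\|h\|_{\rho_j}$. Therefore
$$
\|\LL\Psi h-h\|_\rho\le CN^2\exp\big(L-\sigma(N^\ga-|k|^\ga)\big)\|h\|_\rho\le\tfrac12\|h\|_\rho.
$$

For $|k|>N/2$ we apply Lemma \ref{local} to $T_j(\eps)$ with $\Lambda=[-2N,2N]$, $\ell=L$ and $\psi(l)=\rho|l|^\ga$. The matrix is nearly good on $I(k)$ by \eqref{keep2}. The slope of $\psi$ on $I(k)$ is at most $CN^{\ga-1}\le\frac12L^{\ga-1}$. The remaining assumption holds by \eqref{Tdecay}, because $\rho+\sigma\le\rho_j$. Put $\Psi h:=(y_kv,0)$. On this element $\LL$ acts as $T_j(\eps)$. Since $\sigma L^\ga=\sigma j^3L^{1-\ka}$, the lemma gives again $\|\Psi h\|_\rho\le e^L\|h\|_\rho$ and $\|\LL\Psi h-h\|_\rho\le\frac12\|h\|_\rho$.

So $\LL$ has a right inverse of norm at most $2e^L$. It acts between spaces of the same finite dimension, and hence it is invertible.
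\end{proof}

\begin{claim}\label{c5}
The assertions hold for $j+1$.
\end{claim}
\begin{proof}[Proof of Claim]
Given $\eps\in\Omega_{j+1}$, choose $\eps_1\in\G_{j+1}$ with $|\eps-\eps_1|<r_{j+1}$. Let $\LL$ be the operator of Claim \ref{c4} at $\eps_1$. Consider the ball $\|X-X_j(\eps)\|_{\rho_{j+1}}\le e^{-2L}$ in $\XX_{2N}$. By Claim \ref{c2} it lies within distance $2e^{-2L}$ of the real point $X_j(\eps_1)$. So \eqref{cauchy} applies, and on this ball $\d_X\F_{j+1}(X,\eps)$ differs from $\LL$ by at most $CN^2e^{-2L}$, in each norm with $\rho\le\rho_{j+1}$.

The function $\F(X_j(\eps),\eps)$ is bounded in $\|\cdot\|_{\rho_j}$ and has no modes $|k|\le N$. Hence
$$
\|\F_{j+1}(X_j(\eps),\eps)\|_{\rho_{j+1}}\le C\exp(-\sigma N^\ga).
$$
It follows that $X\mapsto X-\LL^{-1}\F_{j+1}(X,\eps)$ is a contraction of the ball into itself. Its fixed point $X_{j+1}(\eps)$ is within distance $C\exp(L-\sigma N^\ga)\le\exp(-\sqrt{2N})$ of $X_j(\eps)$. It is the only zero of $\F_{j+1}(\cdot,\eps)$ in the ball. Thus it is independent of $\eps_1$, holomorphic in $\eps$, real for real $\eps$, and zero for $\eps=0$. Finally, the Neumann series gives (iii) with the bound $4e^{L_j}\le e^{L_{j+1}}$.
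\end{proof}
This completes the induction.
\end{proof}

\section{The set of amplitudes}\label{measure}

\subsection{Measure estimates}

\begin{lemma}\label{m1}
The $\eps\in\G_j$ which violate \eqref{keep1} form a set of measure at most $CN_j^{-1/(2nd)}$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{chord}
p(\cdot,q_j(\eps))-p(\cdot,q_j(\eps_1))=(\eps^d-\eps_1^d)\beta_j(\eps)+\eps_1^d\big(\beta_j(\eps)-\beta_j(\eps_1)\big).
\end{equation}
For $\eps,\eps_1\in\G_j$ we also have $\eps_1^{d-1}|\eps-\eps_1|\le|\eps^d-\eps_1^d|$. Integrating \eqref{chord} over $x$ and using Claim \ref{c2}, we get
$$
\big|\al(q_j(\eps))-\al(q_j(\eps_1))-(\eps^d-\eps_1^d)\nu\big|\le C\eps_0|\eps^d-\eps_1^d|.
$$
For large $j_0$ we have $C\eps_0\le\vartheta$, so Lemma \ref{returns}(ii) applies with $\eta=\eps^d$. A set of measure $\mu$ in the variable $\eta$ has measure at most $\mu^{1/d}$ in the variable $\eps$.
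\end{proof}

\begin{lemma}\label{m2}
For all sufficiently large $j$, the $\eps\in\G_j$ which violate \eqref{keep2} form a set of measure at most $\exp(-j^6)$.
\end{lemma}

\begin{proof}
Write $N=N_j$ and $L=L_j$, so that $L^\ka=j^6$ and $\ell_2=\lceil\sqrt j\,\rceil$. For real $\eps$ we have $T_j(-k,-l)=\overline{T_j(k,l)}$. It is therefore enough to consider intervals $I=k+[1,L]$ with $N/8\le k\le2N-L$. Fix one of them.

The map $X_j$ is holomorphic only on very small discs, so we first replace it by an earlier approximation. Let $i$ be the least integer with $N_i\ge4L^2$. For large $j$ we have $j_0\le i\le C\log j$, and therefore
\begin{equation}\label{ri}
r_i\ge N^{-1/(2d)}.
\end{equation}
On $\G_j$ we have $\|X_j-X_i\|_2\le e^{-2L}$. So the blocks of $T_j$ and $T_i$ on $I$ differ by at most $CNe^{-2L}\le e^{-L}$. By \eqref{stable} it suffices to estimate the set where $T_i$ is not good on $I$.

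Fix $\eps_1\in\G_j$ and define $h>0$ by
$$
k\big((\eps_1+h)^d-\eps_1^d\big)=e^{-3d\ell_1}.
$$
Then $h\le e^{-3\ell_1}k^{-1/d}$. We apply Lemma \ref{step} to
$$
H(s)(m,l):=T_i(\eps_1+hs)(k+m,k+l),\qquad m,l\in[1,L].
$$

\emph{The model.} In \eqref{model} take $\al:=\al(q_j(\eps_1))$, and take $A$ and $B$ from Lemma \ref{high} at the point given by $\eps_1$ and $X_j(\eps_1)$. For large $j_0$ we have $\|A-A^0\|_2+\|B-B^0\|_2\le C\eps_0\le\de_*$. The vector $\al$ has a $P$-return for every power of two $P\in[P_*,N)$. For $P<N_{j_0}$ this follows from Lemma \ref{returns}(i). For the other $P$ it follows from \eqref{keep1} at the earlier steps and from Lemma \ref{iter}(ii). So Lemma \ref{ldt} gives $({\rm P}_{\ell_1})$ and $({\rm P}_{\ell_2})$, and the return required in Lemma \ref{count} exists.

\emph{Assumption (a).} Let $|s|\le S:=e^{2\ell_1}$ and $\eps:=\eps_1+hs$. By \eqref{ri} we have $|\eps-\eps_1|<r_i/4$. The binomial formula gives
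$$
|\eps^d-\eps_1^d|+\eps_1^d|\eps-\eps_1|\le2S^d\big((\eps_1+h)^d-\eps_1^d\big)=2e^{-d\ell_1}/k.
$$
Since $q_i(\eps_1)$ is real, \eqref{chord} and Claim \ref{c2} yield $|\Im p(x,q_i(\eps))|\le Ce^{-d\ell_1}/k<1/(2N)$. Now (a) follows from Lemma \ref{trace}, with $2N$ in place of $N$.

\emph{Assumption (b).} Differentiation of $p(\cdot,q_i(\eps))=p(\cdot,q^0)+\eps^d\beta_i(\eps)$ gives
$$
\d_\eps\,\al(q_i(\eps))=d\,\eps^{d-1}\tilde\nu(\eps),\qquad
\tilde\nu(\eps):=\int_0^1\Big(\beta_i(\eps)+\frac\eps d\beta_i'(\eps)\Big)dx.
$$
By Claim \ref{c2} we have $|\tilde\nu(\eps)-\nu|\le C|\eps|$ on $\Omega_i'$. In particular, $y:=\tilde\nu(\eps_1)/|\tilde\nu(\eps_1)|$ lies in $\K$. Now let $s\in[0,1]$ and $\eps=\eps_1+hs$. By Cauchy's inequality $\tilde\nu$ varies by at most $Ch/r_i$ on $[\eps_1,\eps]$. Hence
$$
k\al(q_i(\eps))=k\al(q_i(\eps_1))+\zeta y+O(h/r_i),\qquad\zeta:=k(\eps^d-\eps_1^d)|\tilde\nu(\eps_1)|.
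$$
When $s$ runs through $[0,1]$, the number $\zeta$ starts at zero and covers $[0,e^{-4d\ell_1}]$. With $\theta^0:=k\al$ we obtain, for $l\in[1,L]$,
$$
(k+l)\al(q_i(\eps))=\theta^0+\zeta y+l\al+O\big(h/r_i+Lh+Ne^{-2L}\big).
$$
Apply Lemma \ref{high} at the real point given by $\eps$ and $X_i(\eps)$. The matrix functions at this point differ from $A$ and $B$ by $O(h+e^{-2L})$. Therefore the blocks of $H(s)$ and $H_{\theta^0+\zeta y}$ differ by at most
$$
C\big(N^{-1}+h/r_i+Lh+Ne^{-2L}\big)\le CN^{-1/(2d)}\le e^{-\ell_2}.
$$
This proves (b).

By Lemma \ref{step}, $T_i(\eps)$ is good on $I$ for all $\eps\in(\eps_1-h,\eps_1+h)$ outside a set of measure $h\exp(-2j^6)$. Cover $\G_j$ by finitely many such intervals with multiplicity at most two, and sum over the at most $2N$ choices of $I$. The total measure is at most $CN\exp(-2j^6)\le\exp(-j^6)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

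Put $\EE:=\bigcap_j\G_j$. By Claim \ref{c3}, a point of $[0,\de]$ can violate \eqref{keep1} only if $N_j^{-1/(4nd)}\le C\de$. It can violate \eqref{keep2} only if $N_j^{-\tau-2}\le\de$. Summing the bounds of Lemmas \ref{m1} and \ref{m2} over the respective indices, we get $\meas([0,\de]\setminus\EE)=O(\de^2)$.

Choose $\chi_j\in C^\infty(\R)$, equal to one near $\G_j$ and supported in $\Omega_j'$, with $|\chi_j^{(m)}|\le C_mr_j^{-m}$. By Lemma \ref{iter}(ii) and Cauchy's inequalities, the series
$$
\hat X=(\hat w,\hat q-q^0):=X_{j_0}+\sum_{j>j_0}\chi_j\,(X_j-X_{j-1})
$$
converges in $\|\cdot\|_2$ with all derivatives, uniformly on $[0,\eps_0]$. By \eqref{jets} its Taylor series at zero is the formal solution. Put $(\hat\om,\hat\la):=\hat q$, and let $\hat u(\eps,\cdot,\cdot)$ be the solution to \eqref{side} with $z=\eps(z^0+\hat w(\eps))$ and $q=\hat q(\eps)$. A bounded solution to a semilinear hyperbolic Cauchy problem with smooth data is smooth, also with respect to parameters. So $\hat u$ is $C^\infty$-smooth, and (ii) holds.

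For $\eps\in\EE$ we have $\hat X(\eps)=\lim X_j(\eps)$. Passing to the limit in Lemma \ref{iter}(i), by means of the Lipschitz dependence in Lemma \ref{high}, we get $\F(\hat X(\eps),\eps)=0$. For $\eps>0$ the first Fourier coefficient of the solution is nonzero, so its minimal period is $2\pi$. This proves (i).

To prove (iii), let $X=(w,q-q^0)$ be real with $\|X\|_2<2\de_0$ and $\F(X,\eps)=0$. Put $Y_j:=(\Pi_{N_j}w,q-q^0)$ and $e_j:=\|Y_j-X_j(\eps)\|_0$. Then $\|Y_j-X\|_0\le\exp(-N_j^\ga)$. Lemma \ref{trace} with $N=\infty$ gives $\|\F_j(Y_j,\eps)\|_0\le C\exp(-N_j^\ga)$. By Lemma \ref{iter}(iii) and \eqref{cauchy},
$$
e_j\le Ce^{L_j}\big(\exp(-N_j^\ga)+N_j^2e_j^2\big).
$$
So $e_j\le e^{-2L_j}$ implies $e_j\le C\exp(L_j-N_j^\ga)$, and then $e_{j+1}\le e^{-2L_{j+1}}$ by Lemma \ref{iter}(ii). If $\de_0$ is small, then $e_{j_0}\le e^{-2L_{j_0}}$. Hence $e_j\to0$ and $X=\hat X(\eps)$. \qed

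\subsection{Proof of Theorem \ref{ae}}

Put $\mathbf t:=(\int_0^1dx/a_j(x))_{j=1}^n$. Then $\al(q)=\om\mathbf t$. If $\om_d$ is the first nonzero coefficient with $d\ge1$, then $\nu=\om_d\mathbf t$. Split all matrices according to $j\le m$ and $j>m$, and let $R'$ and $R''$ be the two reflection matrices in \eqref{refl}. Then
$$
\Delta_\infty=\det(\Phi^0_-E_-)\,\det\big(I-E_-^{-1}(\Phi^0_-)^{-1}R''\Phi^0_+E_+R'\big).
$$
At the points $\theta+s\mathbf t$ with $\Im s\to-\infty$, both $E_+$ and $E_-^{-1}$ tend to zero. So the entire function $s\mapsto\Delta_\infty(\theta+s\mathbf t)$ is not identically zero, and \eqref{twist} holds.

It remains to prove \eqref{dio} for almost all nonresonant $\xi$ in a compact interval on which $\om_0'\ne0$. For $\xi_1$ in this interval and large $k$, let $f_k(s)$ be the value of $\Delta(ik\om_0,0)$ at $\xi=\xi_1+s/k$. By Gronwall's lemma, $f_k$ is holomorphic and uniformly bounded for $|s|\le12$. By Lemma \ref{high},
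$$
f_k(s)=\Delta_\infty\big(k\om_0(\xi_1)\mathbf t+s\om_0'(\xi_1)\mathbf t\big)+O(1/k),\qquad s\in[-1,1],
$$
where $\Delta_\infty$ is taken at $\xi_1$. By the first part of the proof and by compactness, $\max_{[-1,1]}|f_k|\ge c$ for large $k$. Now \eqref{cartan} with $t=2\log k$ shows that $|\Delta(ik\om_0,0)|\ge k^{-C}$ outside a set of $\xi$ of measure $O(k^{-2})$. The Borel--Cantelli lemma and \eqref{nonres} give the first line of \eqref{dio}.

For $m\in\Z^n$ with $m\cdot\mathbf t\ne0$, consider the $\om$ in a bounded interval for which $\dist(\om\,m\cdot\mathbf t,2\pi\Z)<|m\cdot\mathbf t|\,|m|^{-n-2}$. They fill $O(|m|)$ intervals of length $2|m|^{-n-2}$. These measures are summable over $m$, and only countably many $\om$ make one of the distances zero. So the second line of \eqref{dio} holds for almost all $\om_0$, and hence for almost all $\xi$. \qed

\section{Examples}\label{examples}

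We call $\al\in\R^n$ Diophantine if $\dist(m\cdot\al,2\pi\Z)\ge c_0|m|^{-\tau}$ for some $c_0,\tau>0$ and all $m\in\Z^n\setminus\{0\}$. Almost every vector has this property.

\subsection{Feedback with two delays}\label{ex1}

Let $(t_1,t_2,t_3)$ be a Diophantine vector with positive components. Consider
\begin{gather*}
\om\d_tu_1+t_1^{-1}\d_xu_1+\la u_1+u_1^3=0,\qquad
\om\d_tu_j-t_j^{-1}\d_xu_j+\la u_j=0\quad(j=2,3),\\
u_1(0,t)=r_{12}u_2(0,t)+r_{13}u_3(0,t),\qquad u_2(1,t)=u_3(1,t)=u_1(1,t).
\end{gather*}
Put $T_j:=t_1+t_j$ and $c_j:=r_{1j}e^{-iT_j}$ for $j=2,3$. Any two of the numbers $1,e^{-iT_2},e^{-iT_3}$ are linearly independent over $\R$. So the condition $c_2+c_3=1$ determines real $r_{12}$ and $r_{13}$, and $\Im c_2=-\Im c_3\ne0$. Up to an exponential factor, which has modulus one for $\la=\Re\mu=0$,
$$
\Delta(\mu,\la)=1-r_{12}e^{-(\mu+\la)T_2}-r_{13}e^{-(\mu+\la)T_3}.
$$
At $(i,0)$ this function vanishes, and both of its partial derivatives equal $T_2c_2+T_3c_3$, which is not real. Thus \eqref{hopf} holds with $\om_0=1$.

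The function $1-r_{12}e^{-i\theta_2}-r_{13}e^{-i\theta_3}$ has exactly two zeros on the torus, namely $\pm(T_2,T_3)$. They are nondegenerate, since they correspond to the transversal intersections of two circles. So $|\Delta(ik,0)|$ is comparable to
$$
\min_\pm\dist\big((k\pm1)(T_2,T_3),2\pi\Z^2\big).
$$
Together with $\al^0=(t_1,-t_2,-t_3)$ this proves \eqref{nonres} and \eqref{dio}. If $u_1(0,t)=\varrho\cos t+\dots$ in the formal solution, then comparison of the first harmonics gives
$$
(T_2c_2+T_3c_3)\big(\la+i(\om-1)\big)=-\tfrac34t_1\varrho^2+O(\varrho^3).
$$
Hence $\om_2\ne0$, and \eqref{twist} follows as in the proof of Theorem \ref{ae}. So Theorem \ref{main} applies.

Here $\liminf_{k\to\infty}|\Delta(ik,0)|=0$, so the linearization does not have closed range. The nondegenerate zeros of $\Delta_\infty$ persist under all small perturbations of the data. So do the small divisors, whenever $2\pi$ and the components of $\al^0$ are rationally independent.

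\subsection{Proof of Theorem \ref{gaps}}

We let a dissipative oscillator drive a lossless loop. The oscillator is
\begin{equation}\label{osc}
\begin{array}{c}
\om\d_tu_1+\d_xu_1+\la u_1+K(1-x)(u_2+u_2^3)=0,\qquad\om\d_tu_2-\d_xu_2+\la u_2=0,\\[1mm]
u_1(0,t)=0,\qquad u_2(1,t)=u_1(1,t).
\end{array}
\end{equation}
For $y:=u_1(1,\cdot)$ it is equivalent to
\begin{equation}\label{inteq}
y(t)=-\int_0^1K(s)\big(e^{-2\la s}y(t-2\om s)+e^{-4\la s}y(t-2\om s)^3\big)ds.
\end{equation}
Its characteristic function is $1+\hat K(\mu+\la)$, where $\hat K(\mu):=\int_0^1K(s)e^{-2\mu s}ds$. Take $K(s)=k_0\sin\pi s+k_1s$. For $(k_0,k_1)=(3\pi/2,0)$ one computes
$$
\hat K(ik\pi)=\frac3{1-4k^2},\qquad\hat K'(i\pi)=1-\frac{8i}{3\pi}.
$$
Moreover, $\int_0^1se^{-2\pi is}ds=i/(2\pi)$ is not real. So for every $\om_0$ near $\pi$ there are real $(k_0,k_1)$ near $(3\pi/2,0)$ such that
$$
\hat K(i\om_0)=-1,\qquad\hat K'(i\om_0)\notin\R,\qquad\inf_{k\ne\pm1}|1+\hat K(ik\om_0)|>0.
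$$
We choose $\om_0$ and $T>1$ so that $(\om_0,\om_0T)$ is Diophantine.

One reflection coefficient in \eqref{osc} is zero. So, after a rescaling of time, \cite[Theorem 1.2]{KR} applies. It states that the nontrivial solutions which are close to $(\om_0,0,0)$ in the supremum norm form, up to phase shifts, a $C^2$-curve tangent to the critical eigenfunction. We parametrize this curve by the amplitude $\varrho\in(0,\varrho_0)$ of the first harmonic of $y$, with $y/\varrho\to\cos t$ uniformly. The first harmonic of \eqref{inteq} gives
$$
\hat K'(i\om_0)\big(\la+i(\om-\om_0)\big)=\tfrac34\varrho^2+o(\varrho^2).
$$
The same relation holds for the formal solution. Hence $\om_2\ne0$, and $\om(\varrho)$ is strictly monotone if $\varrho_0$ is small. The integral operator in \eqref{inteq} gains one derivative, so $y/\varrho$ is bounded in $C^3$ and converges in $C^2$. For small $\varrho_0$, the function $y$ therefore has exactly one maximum point $t_*$ in a period.

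Now add, with a real parameter $\xi$, the equations
\begin{equation}\label{loop}
\om\d_tu_3+T^{-1}\d_xu_3=0,\qquad u_3(0,t)+u_3(1,t)=e^{\xi y(t)}-1-\xi y(t).
\end{equation}
This multiplies the characteristic function by $1+e^{-\mu T}$. We have $|\Delta_\infty(\theta)|=|1+e^{-i\theta_3}|$, and $\nu$ is a nonzero multiple of $\al^0=\om_0(1,-1,T)$. So by the choice of $\om_0$ and $T$, the problem \eqref{osc}, \eqref{loop} satisfies all assumptions of Theorem \ref{main}, for every $\xi$.

Call $\om$ resonant if $e^{-ik\om T}=-1$ for some $k\in\Z$. The resonant frequencies form a countable dense set which does not contain $\om_0$. Hence $\om(\varrho)$ is resonant for a countable dense set of $\varrho\in(0,\varrho_0)$. For such $\varrho$ and $k$, \eqref{loop} has a periodic solution only if
$$
\int_0^{2\pi}\big(e^{\xi y(t)}-1-\xi y(t)\big)e^{-ikt}dt=0.
$$
The integral is an entire function of $\xi$. It is not identically zero, since its quotient by $\int_0^{2\pi}e^{\xi y}dt$ tends to $e^{-ikt_*}$ as $\xi\to\infty$. We fix $\xi$ outside the countably many zeros of all these functions.

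Consider a continuous curve of nonzero solutions emanating from $(\om_0,0,0)$. Near its starting point $\varrho$ is continuous and avoids a dense set, so $\varrho=0$ and $u_1=u_2=0$. Then $u_3$ is a nonzero solution to the homogeneous problem \eqref{loop}, so $\om$ is resonant. A continuous function with resonant values is constant and cannot tend to $\om_0$. This is a contradiction. \qed

\appendix
\section{Cartan's estimate}

We use Cartan's estimate in the following form \cite[Lecture 11]{Lev}. Let $f$ be holomorphic for $|s|\le12$, and let $K\ge1$. Suppose that $|f|\le e^K$ and that $|f(s_0)|\ge e^{-K}$ for some $s_0\in[-1,1]$. Then, with an absolute constant $C$,
\begin{equation}\label{cartan}
\meas\{s\in[-1,1]:\ |f(s)|<e^{-CKt}\}\le Ce^{-t}\quad\mbox{for all }t\ge1.
\end{equation}
The next lemma is a variant of the matrix version in \cite{BGS,Bou}. We give the proof because our matrices are not selfadjoint.

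\begin{lemma}\label{matcartan}
Let $H(s)$, $|s|\le12$, be a holomorphic family of square matrices, and let $K,D\ge1$ and $e^{-K}\le\de\le1$. Suppose that $H(0)$ has at most $D$ singular values smaller than $\de$, that $\|H(s)-H(0)\|\le\de/2$ for all $s$, and that $\|H(s_0)^{-1}\|\le e^K$ for some $s_0\in[-1,1]$. Then for every $t\ge1$
$$
\|H(s)^{-1}\|\le e^{CDKt}
$$
for all $s\in[-1,1]$ outside a set of measure at most $Ce^{-t}$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Raise the small singular values of $H(0)$ to $\de$. This adds a matrix $W$ of rank at most $D$ with $\|W\|\le\de$, and then $\|(H(s)+W)^{-1}\|\le2/\de$ for all $s$. Put
$$
S(s):=H(s)(H(s)+W)^{-1}=I-W(H(s)+W)^{-1}.
$$
We have $\|S\|\le3$, and $S$ is the identity on a subspace of codimension at most $D$. So at most $D$ singular values of $S$ exceed one. Hence
$$
|\det S|\le3^D,\qquad\|H^{-1}\|\le\frac2\de\,\|S^{-1}\|\le\frac{2\cdot3^De^K}{|\det S|}.
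$$
The same argument for $S(s_0)^{-1}=I+WH(s_0)^{-1}$ gives $|\det S(s_0)|\ge(1+e^K)^{-D}$. It remains to apply \eqref{cartan} to $\det S$, with $2DK$ in place of $K$.
\end{proof}

\end{document}
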